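# Provable sampling for binary perceptron problems: logarithmic potentials and a multiscale algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the solutions of random binary perceptron problems with $N$ weights and $M=\lfloor\alpha N\rfloor$ Gaussian examples, weighted by the potential $U(s)=-\log s$ at temperature $T$. Replica theory predicts that this distribution, unlike the uniform one, can be sampled efficiently when $T<1$ and the load $\alpha$ is below a threshold. We prove that for every $T<1$ and every margin, a polynomial-time algorithm samples it with vanishing total variation error at all loads below a positive constant. For the symmetric binary perceptron with margin $\kappa$ we reach $\alpha=c_T\kappa^2$, the order attained by the best known algorithms for finding a single solution. The algorithm fixes the weights in a bounded number of blocks, using Markov chains with increasingly sharp potentials.

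## 1 Introduction

Finding a solution of a constraint satisfaction problem and drawing one from a prescribed distribution are different tasks. A sampler must reproduce every statistic of its target, usually without knowing the normalization. In disordered systems, evidence that this is possible often comes from the replica method, and proofs are much rarer.

Here we consider the distribution on $w\in\{\pm1\}^N$ given by

$$
p(w)=\frac1Z\prod_{\mu=1}^M (s^\mu-\kappa)_+^{1/T},\qquad s^\mu=\frac{\langle x^\mu,w\rangle}{\sqrt N},\qquad x^\mu\overset{\text{iid}}{\sim}\mathcal N(0,I_N). \tag{1}
$$

It is supported on the solutions of the binary perceptron with margin $\kappa$. Straziota et al. (2025) introduced it and predicted that diffusion driven by Approximate Message Passing samples it for $T<1$, up to $\alpha\approx0.65$ when $\kappa=0$ and $T=1/2$. Their evidence is a replica calculation and a numerical comparison of stability histograms. They ask for rigorous results, particularly in the symmetric model of Aubin et al. (2019).

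**Perceptron Problems.** Under the uniform distribution, typical solutions are isolated at every positive load (Perkins and Xu, 2021; Abbe et al., 2021; Gong and Li, 2026). In the symmetric model, stable algorithms cannot sample that distribution (El Alaoui and Gamarnik, 2025). Individual solutions can be found efficiently (Kim and Roche, 1998; Bansal and Spencer, 2020; arXiv:2612.20896), and Huang et al. (2026) characterize the stability histograms that Lipschitz algorithms can produce. These results do not prescribe the law of the output on a given instance. To our knowledge, no efficient sampler has been proved correct for an explicit Gibbs distribution supported on the solutions at positive load.

**Sampling and Curvature.** Sampling in total variation is now possible throughout the high-temperature phase of the Sherrington–Kirkpatrick model (Lee et al., 2026; Du et al., 2026). Closer to our methods are mixing criteria based on a small discrete Hessian (Anari et al., 2024) or on the Bochner identity of Boudou et al. (2006). Wang (2026) uses the latter to obtain a criterion for Ising models in terms of the matrix $(\tanh J_{ij})$, and reports a one-sided version due to Guo and Zhang. Guo et al. (2026) prove a Poincaré inequality for an Ising model designed for vector balancing. The Hamiltonian of (1) is not quadratic, has unbounded curvature, and is infinite on most of the cube.

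The **main contributions** of this paper are:

- We give a polynomial-time sampler for (1) with total variation error $N^{-c}$, for all $T<1$, all $\kappa$, and $\alpha\le\alpha_0(T,\kappa)$. This covers every temperature for which Straziota et al. predict that freezing disappears. The guarantee concerns the whole distribution and needs no replica assumption. The constant $\alpha_0$ is small, and we do not reach the predicted value $0.65$.
- We obtain the same guarantee for the symmetric perceptron up to $\alpha=c_T\kappa^2$.
- We show that softening the potential with matched moments preserves the joint law of all but a few weights. This lets us avoid running any Markov chain on the singular target.

Section 2 presents the Markov chain and Section 3 the softened potential. Section 4 gives the algorithm and the two theorems, and Section 5 concludes. The appendices prove the supporting statements.

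## 2 Preliminaries on Flip Dynamics

Let $\pi\propto e^{-V}$ on $\{\pm1\}^n$, with $V$ finite and $n\le N$. Write $w^i$ for $w$ with weight $i$ flipped, and set

$$
r_i(w)=\sqrt{\pi(w^i)/\pi(w)},\qquad R(w)=1+\sum_i r_i(w),
$$

$$
\Delta_{ij}(w)=V(w^{ij})-V(w^i)-V(w^j)+V(w).
$$

These are the square-root rates of Zanella (2020).

**The FLIP routine.** From any start, take $N^3$ steps of the chain that moves from $w$ to $w^i$ with probability $r_i/(2R)$ and otherwise stays. Accept the endpoint with probability $1/R(w)$. Repeat until acceptance, at most $N^2$ times.

**Lemma 1.** *Suppose $\max V-\min V=O(N^{3/2})$ and, for all $w$ and all $v\in\mathbb R^n$,*

$$
\sum_{i\ne j}\tanh\big(\Delta_{ij}(w)/4\big)v_iv_j\ \ge\ -\tfrac12\|v\|_2^2-\Big(\sum_i v_i\Big)^2. \tag{2}
$$

*Then the output of FLIP is within total variation distance $e^{-cN}$ of $\pi$.*

This is a variant of the Bochner criteria cited above, proved in Appendix A. The last term of (2) will absorb large errors along the all-ones direction.

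## 3 Softening the Logarithmic Potential

Put $\beta=1/T>1$ and $f_0(y)=y_+^\beta$, and call $y^\mu=s^\mu-\kappa$ the *gap*. Near zero the gap density behaves like $y^\beta$. The curvature $\beta/y^2$ therefore has finite mean exactly when $T<1$, although its variance can be infinite.

We fix the following parameters, which depend only on $T$. Choose $q\ge2$ such that $b:=\beta+1-1/q>2$, and then

$$
2<m<\min(b,3),\qquad 1/b<\gamma<1/m .
$$

Let $\eta_0\in(0,\gamma)$ be smaller than an absolute constant determined in Appendix E. Take an integer $J$ so large that $\eta=(\gamma-\eta_0)/(J+1)$ satisfies

$$
\eta\le\eta_0,\qquad 2m\eta<(b-m)\eta_0,\qquad \eta\le(1-2\gamma)/100. \tag{3}
$$

Set $K=\lceil12/\eta\rceil$. Constants $C,c$ may depend on $T$ and $\kappa$, but not on $\alpha$ unless stated. Asymptotic notation refers to $N\to\infty$ with all parameters fixed. *Overwhelming probability* means $1-N^{-\omega(1)}$.

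**Lemma 2.** *There is a smooth $\varphi>0$ with $\varphi(z)=z^\beta$ for $z\ge2$, such that $-\log\varphi$ is convex, has negative derivative, and is affine on $(-\infty,0]$, and*

$$
\int z^d\big(\varphi(z)-z_+^\beta\big)\,dz=0\qquad(0\le d<K).
$$

For $0<t\le1$ define $f_t(y)=t^\beta\varphi(y/t)$, $u_t=-\log f_t$ and $\lambda_t=-u_t'$. Scaling gives

$$
\lambda_t(y)\asymp\frac1{\max(y,t)},\qquad |u_t^{(d)}|\le C_d\lambda_t^d\ \ (d\ge1),\qquad f_t(y)\le C\max(y,t)^\beta e^{-cy_-/t}. \tag{4}
$$

Let $p^t\propto\prod_\mu f_t(y^\mu)$. Summing over $n$ weights blurs each gap on the scale $\sqrt{n/N}$. The next result says that this hides any moment-matched change on a finer scale.

**Proposition 3.** *Let $\alpha$ be sufficiently small, $N^\eta\le n\le N/2$, and*

$$
N^{-1/2}\log^2N\le t\le N^{-\eta}\sqrt{n/N}.
$$

*Then the marginals of $p^t$ and $p$ on the first $N-n$ weights have expected total variation distance $O(N^{-2})$.*

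Both statements are proved in Appendix C.

## 4 Applications to Perceptron Models

### 4.1 Definitions

Set $\tau_0=1$ and $\tau_k=N^{-\eta_0-(k-1)\eta}$ for $1\le k\le J+1$. Let

$$
n_k=\lceil N\tau_k^2\rceil,\qquad t_k=N^{-\eta}\tau_{k+1}\quad(0\le k\le J),
$$

so that $t_J=N^{-\gamma}$. For $k\le J$ let $P_k$ be the first $N-n_k$ indices, and let $P_{J+1}=[N]$.

Condition (2) must hold at every configuration, including atypical ones with many small gaps. We therefore replace $p^{t_k}$ by a distribution $p_k\propto e^{-V_k}$ whose curvature is controlled everywhere.

**Levels $k\ge1$.** The weights in $P_k$ already indicate which gaps can be small. Let $\bar y^\mu=N^{-1/2}\sum_{i\in P_k}x_i^\mu w_i-\kappa$, and define

$$
V_k=\sum_\mu u_{t_k^\mu}(y^\mu),\qquad 
t_k^\mu=\begin{cases}t_k,&\bar y^\mu\le\tau_k\log N,\\ \min(1,\bar y^\mu/4),&\text{otherwise.}\end{cases}
$$

**Level $0$.** No weights are fixed yet, so we soften the potential adaptively by an inf-convolution. For $y\in\mathbb R$ and $\nu\in[0,1]$, let $z$ be the unique solution of $z-\nu\lambda_{t_0}(z)^{m-1}=y$. Put

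$$
\lambda(y,\nu)=\lambda_{t_0}(z),\qquad u(y,\nu)=u_{t_0}(z)+\nu(1-1/m)\lambda(y,\nu)^m .
$$

For a vector of gaps, let $I(y,\nu)=\frac1{mM}\sum_\mu\lambda(y^\mu,\nu)^m$. This is nonincreasing in $\nu$.

Let $B\ge1$ be a large constant independent of $\alpha$. Take a smooth nondecreasing $\theta$ equal to $0$ on $(-\infty,B]$ and to $1$ on $[2B,\infty)$, and let $\Theta(a)=\int_0^a\theta$. The equation $\nu=\theta(I(y,\nu))$ has a unique solution $\nu(y)$. Evaluating at that solution, define

$$
V_0=\sum_\mu u(y^\mu,\nu)+M\big[\nu I-\Theta(I)\big]. \tag{5}
$$

### 4.2 Implementation

**Algorithm.** For $k=0,\dots,J$, hold the weights in $P_k$ fixed and apply FLIP to $V_k$ on the remaining $n_k$ weights. Keep the resulting values on $P_{k+1}$. Output the final configuration $\hat w$.

There are $O(N^5)$ chain steps in total. It suffices to evaluate each $V_k$ to inverse-polynomial accuracy, which bisection and quadrature do in polynomial time.

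### 4.3 Binary Perceptron

Let $X$ be the matrix of examples. A total variation distance is set to $1$ when either distribution is undefined.

**Theorem 1.** *For every $T\in(0,1)$ and $\kappa\in\mathbb R$ there are $\alpha_0,c>0$ such that, for each $\alpha\in(0,\alpha_0]$ and all large $N$,*

$$
\mathbb E_X\,\mathrm{TV}\big(\mathrm{Law}(\hat w\mid X),\,p\big)\le N^{-c}.
$$

The proof uses two propositions, established in Appendices D and E. Both hold when $B$ is sufficiently large and $\alpha$ is then sufficiently small.

**Proposition 4.** *For each $k$, $\mathbb E\,\mathrm{TV}(p_k,p^{t_k})=O(N^{-2})$. Also $\mathbb E\,\mathrm{TV}(p^{t_J},p)=O(N^{1-\gamma b})$. With overwhelming probability over $X$ and $w\sim p$,*

$$
\sum_\mu (t_k^\mu)^{-m}\le BM\qquad(1\le k\le J). \tag{6}
$$

**Proposition 5.** *With overwhelming probability over $X$, condition (2) holds for $V_0$. It also holds for each $V_k$ as a function of the last $n_k$ weights, for every assignment on $P_k$ satisfying (6).*

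*Proof of Theorem 1.* The derivatives of $V_k$ in the gaps are $O(1/t_J)=O(\sqrt N)$; for $V_0$ see Appendix D. On the event $\|X\|\le3\sqrt N$, its oscillation is thus $O(N^{3/2})$.

Let $\varepsilon_k$ be the expected distance between the marginals of $p_k$ and $p$ on $P_{k+1}$. Propositions 3 and 4 give $\varepsilon_k=O(N^{-2}+N^{1-\gamma b})$.

Suppose the input to level $k$ has exactly the marginal law of $p$. By (6), Proposition 5 and Lemma 1, replacing FLIP by an exact conditional sample from $p_k$ costs $N^{-\omega(1)}$. Replacing the input law by the marginal of $p_k$ costs at most $\varepsilon_k$. The output then has the marginal law of $p_k$ on $P_{k+1}$, which costs another $\varepsilon_k$.

Markov kernels do not increase total variation, so these errors add over the $J+1$ levels. Since $\gamma b>1$, the theorem follows. ∎

### 4.4 Symmetric Binary Perceptron

For the constraints $|s^\mu|<\kappa$, placing the logarithmic potential on both walls gives

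$$
p^{\rm sym}(w)\propto\prod_\mu\big(1-(s^\mu/\kappa)^2\big)_+^{1/T}.
$$

We run the same algorithm with the $2M$ gaps $1\pm s^\mu/\kappa$ in place of the $M$ gaps above.

**Theorem 2.** *For every $T\in(0,1)$ there is $c_T>0$ such that the conclusion of Theorem 1 holds for $p^{\rm sym}$ whenever $0<\kappa\le1$ and $0<\alpha\le c_T\kappa^2$.*

The proof is in Appendix F. The order $\kappa^2$ matches the search algorithm of Bansal and Spencer (2020). For small $\kappa$, stable algorithms fail even to find a solution at loads of order $\kappa^2\log(1/\kappa)$ (Gamarnik et al., 2022).

## 5 Conclusion

The logarithmic potential makes the binary perceptron provably samplable in total variation at every $T<1$ and small positive load. In the symmetric model, sampling is possible within a constant factor of the best known load for search.

Our algorithm sharpens the potential in stages, as does the $\tau$-annealing of Straziota et al. The theorems do not analyze that scheme or their diffusion algorithm. We have not computed $\alpha_0$, and reaching the predicted threshold remains open. So does the extension to non-Gaussian examples.

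# Appendix

## A Analysis of the Flip Dynamics

We prove Lemma 1. Expectations are under $\pi$. For a function $g$, put $\nabla_ig=g(w^i)-g(w)$ and $v_i=r_i\nabla_ig$. The reversible generator $Lg=\sum_iv_i$ has Dirichlet form

$$
\mathcal E(g)=\sum_{\text{edges }ww'}\sqrt{\pi(w)\pi(w')}\,\big(g(w)-g(w')\big)^2 .
$$

The arithmetic–geometric mean inequality gives $\mathbb E\|v\|_2^2\ge2\mathcal E(g)$.

Fix a square $\{w,w^i,w^j,w^{ij}\}$. In $\mathbb E v_iv_j$, the product $\nabla_ig\nabla_jg$ has weight $W=\sqrt{\pi(w^i)\pi(w^j)}$ at $w$ and $w^{ij}$. It has weight $W'=\sqrt{\pi(w)\pi(w^{ij})}$ at the other two corners. The four products sum to the square of the mixed difference of $g$. Subtracting $2WW'/(W+W')$ from all four weights therefore cannot increase the total.

Since $W/W'=e^{\Delta_{ij}/2}$, the weight left at $w$ is $W\tanh(\Delta_{ij}/4)$, and likewise at each corner. By (2),

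$$
\mathbb E(Lg)^2\ge\mathbb E\Big[\|v\|_2^2+\sum_{i\ne j}\tanh(\Delta_{ij}/4)v_iv_j\Big]\ge\mathcal E(g)-\mathbb E(Lg)^2 .
$$

Applying this to eigenfunctions gives $\mathrm{Var}(g)\le2\mathcal E(g)$.

The discrete chain is lazy, with stationary law $\hat\pi=\pi R/\mathbb ER$ and Dirichlet form $\mathcal E/(2\mathbb ER)$. Cauchy–Schwarz gives $\mathbb ER\le n+1$. On an edge with $\pi(w)\ge\pi(w')$, use $\sqrt{\pi(w)\pi(w')}\le\pi(w)$ and

$$
g(w)^2+g(w')^2\le3g(w)^2+2(g(w)-g(w'))^2 .
$$

For centered $g$ this yields $\mathbb E[Rg^2]\le(1+3n)\mathbb Eg^2+2\mathcal E(g)\le(6n+4)\mathcal E(g)$. The discrete chain thus has spectral gap at least $1/(12n+8)$.

As $\log(1/\min\hat\pi)=O(N^{3/2})$, the error after $N^3$ steps is $e^{-cN^2}$. A sample from $\hat\pi$ is accepted with probability at least $1/(n+1)$, and then has law $\pi$. ∎

## B Cavity Estimates

We add constraints one at a time, following Talagrand (2011, Chapter 9) and Bolthausen et al. (2022).

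A function $F(x,w)$ of the products $x_iw_i$ is an *admissible factor* if

$$
\mathbf 1\{y\ge2\}\le F\le C_0(1+|y|)^\beta
$$

for a fixed constant $C_0\ge1$. This includes $f_t(y)$ for $0\le t\le1$, also when $t$ depends on $\bar y$.

Let $\langle\cdot\rangle$ denote the average under the distribution proportional to a product of at most $M$ admissible factors $F_\mu(x^\mu,w)$. Put $q'=q/(q-1)$, so $b=\beta+1/q'$. Write $\|h\|_*$ for the supremum over $w$ of the $L^{q'}$ norm of $h$ in the examples.

**Lemma 6.** *For sufficiently small $\alpha$, the distribution is defined with probability $1-e^{-N^c}$, and the following hold.*

*(a) If $h\ge0$ depends only on $w$ and the examples in a set $\mathcal I$, then*

$$
\mathbb E\langle h\rangle\le C^{|\mathcal I|}\Big\|h\prod_{\mu\in\mathcal I}F_\mu\Big\|_*+e^{-N^c}\sup h .
$$

*(b) Replacing $F_\mu$ by an admissible $F_\mu+\delta$ changes the marginal on a set $P$ of weights, in expected total variation, by at most*

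$$
C\big(\mathbb E\,\delta(x,w)\delta(x,w')\big)^{1/2}+e^{-N^c}.
$$

*Here $x$ is a fresh example. The replicas $w,w'$ follow the distribution without factor $\mu$, agree on $P$, and are otherwise conditionally independent.*

*(c) If $0\le h_\mu(x^\mu,w)\le h_{\max}$ and $\|h_\mu F_\mu\|_*\le a$, then $\sum_\mu h_\mu\le CMa+3h_{\max}\log^2N$ with overwhelming probability over $X$ and $w$.*

*Proof.* Let $Z_\mu=2^{-N}\sum_w\prod_{\mu'\le\mu}F_{\mu'}$, with associated distribution $\pi_\mu$. Put $Y_{\mu+1}=\pi_\mu(y^{\mu+1}\ge2)$, so $Y_{\mu+1}\le Z_{\mu+1}/Z_\mu$. Set

$$
\varrho=\frac1{16q},\qquad \epsilon=\frac{\varrho^2}8,\qquad c_1=\frac{\varrho^2}{8q+8}.
$$

Let $\mathcal G_\mu$ be the event that the first $\mu$ rows of $X$ have operator norm at most $3\sqrt N$, and that $Z_{\mu'}\ge e^{-\epsilon N}$ and $Y_{\mu'}\ge e^{-c_1N}$ for all $\mu'\le\mu$.

On $\mathcal G_\mu$, Jensen's inequality bounds the product of the factors by $(C/\alpha)^{\beta M/2}$. This is at most $e^{\epsilon N}$ for small $\alpha$, so $\pi_\mu(w)\le2^{-N}e^{2\epsilon N}$. By Hoeffding's inequality, two replicas have overlap $\langle w,w'\rangle/N>\varrho$ with probability at most $e^{-\varrho^2N/4}$.

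Condition on these rows and draw $L\ge2$ replicas. The probability that all have next gap below $2$ is $\mathbb E(1-Y_{\mu+1})^L$. Slepian's comparison with equicorrelated Gaussians gives

$$
\mathbb P(Y_{\mu+1}\le1/L)\le4L^2e^{-\varrho^2N/4}+4\,\mathbb P\Big(\sqrt\varrho\,\xi_0+\sqrt{1-\varrho}\max_{l\le L}\xi_l<\kappa+2\Big),
$$

where the $\xi_l$ are independent standard normals. The maximum exceeds $\sqrt{\log L}$ except with probability superpolynomially small in $L$. For large $L$, the last event then forces $\sqrt\varrho\,\xi_0<-\frac12\sqrt{\log L}$, which has probability at most $L^{-2q}$.

Thus $\mathbb P(Y_{\mu+1}\le1/L)\le CL^{-2q}$ for $L\le e^{c_1N}$. Conditionally on the first $\mu$ rows and on $\mathcal G_\mu$, we obtain

$$
\mathbb E\big[Y_{\mu+1}^{-q};\,Y_{\mu+1}\ge e^{-c_1N}\big]\le C,\qquad \mathbb P(Y_{\mu+1}<e^{-c_1N})\le e^{-cN}. \tag{7}
$$

Iterating (7) and applying Markov's inequality bounds the probability that the condition on $Z$ is the first to fail by $MC^Me^{-q\epsilon N}$. Also $\|X\|\le3\sqrt N$ with probability $1-e^{-cN}$. Hence $\mathbb P(\mathcal G_M^c)\le e^{-cN}$ for small $\alpha$.

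For (a), order the rows in $\mathcal I$ last and put $\mu=M-|\mathcal I|$. Then $\langle h\rangle=(Z_\mu/Z_M)\,\pi_\mu(h\prod_{\mathcal I}F)$. On $\mathcal G_M$, apply Hölder's inequality, (7) and Jensen's inequality.

For (b), let $\pi$ be the distribution without factor $\mu$. The distance is at most

$$
\pi(F_\mu)^{-1}\sum_{w_P}\pi(w_P)\,|\pi(\delta\mid w_P)| .
$$

Apply Cauchy–Schwarz, (7) with $q\ge2$, and Jensen's inequality.

For (c), expand the moment of order $r=\lceil\log^2N\rceil$ and use (a). A new index contributes at most $CMa$, and a repeated index at most $rh_{\max}$. The moment is therefore at most $(CMa+rh_{\max})^r+e^{-N^c}(Mh_{\max})^r$. Markov's inequality concludes. ∎

## C The Softened Potential

### C.1 Proof of Lemma 2

Take a smooth cutoff increasing from $0$ on $(-\infty,1/2]$ to $1$ on $[1,\infty)$. Let $u_*''$ be $\beta/z^2$ times this cutoff, with $u_*=-\beta\log z$ for $z\ge1$. Then $\epsilon^\beta e^{-u_*(z/\epsilon)}$ has every required property except the moment conditions. Its moment errors are $O(\epsilon^{\beta+1})$.

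Choose smooth functions $\psi_0,\dots,\psi_{K-1}$ supported in $(1,2)$ with $\int z^d\psi_e=\mathbf 1\{d=e\}$. Subtract the combination that cancels these errors. For small $\epsilon$ this is a small $C^2$ perturbation of $z^\beta$ on $[1,2]$. It preserves positivity, monotonicity and log-concavity. ∎

### C.2 Many weights can be flipped

Let $\pi$ have at most $M$ factors, each equal to $f_0$ or $f_t$. Fix any exponent $A_0$. In C.2 and C.3, constants may also depend on $A_0$ and $\alpha$.

We claim that, with probability $1-O(N^{-A_0})$ over $X$ and $w\sim\pi$, at least $cN$ indices satisfy $\pi(w^i)\ge c\pi(w)$. Call these indices *flippable*. Flipping $i$ adds to the gaps the vector

$$
a_i=-2w_i(x_i^\mu)_\mu/\sqrt N. \tag{8}
$$

Put $y_*=N^{-1/2}\log^2N$. Call a gap *tight* if its factor is $f_0$ and it is at most $y_*$. Since $\|f_0\mathbf 1\{y\le y_*\}\|_*\le Cy_*^b$ and $b>2$, Lemma 6(a) gives a constant $r$ such that at most $r$ gaps are tight, with probability $1-O(N^{-A_0})$.

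For fixed $w$, the number of flips increasing $r$ specified gaps is $\mathrm{Bin}(N,2^{-r})$. By Lemma 6(a) and a union bound, with overwhelming probability this number is at least $2^{-r-1}N$ for every choice of $r$ gaps.

For the gaps that are not tight, let $\lambda_\mu$ be the derivative of the log-factor. Lemma 6(c), applied to $\lambda_\mu^2\le Cy_*^{-2}$, gives $\sum_\mu\lambda_\mu^2=O(N)$. We may assume $\|X\|\le3\sqrt N$ and $|x_i^\mu|\le\log N$, so $|a_i^\mu|=o(y_*)$. By (4), a flip changes the sum of these log-factors by at most

$$
\Big|\sum_\mu\lambda_\mu a_i^\mu\Big|+C\sum_\mu\lambda_\mu^2(a_i^\mu)^2 .
$$

The squares of the first terms sum over $i$ to $O(N)$, and so do the second terms. The change is therefore bounded for all but $2^{-r-2}N$ indices. Among the flips that increase all tight gaps, this leaves at least $2^{-r-2}N$, proving the claim.

### C.3 Proof of Proposition 3

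The law of $(X,w)$ is invariant under permutations of the weights. Hence at least $cn$ of the last $n$ indices are flippable, except with probability $O(N^{-A_0})$.

Draw replicas $w,w'$ as in Lemma 6(b), with $P$ the first $N-n$ indices, and let $d$ be their Hamming distance. Flipping a flippable index at which they agree increases $d$ by one. Each configuration at distance $l+1$ arises in at most $l+1$ ways. For $l\le cn/2$, summing over distances gives

$$
\mathbb P(d\le l)\le O(N^{-A_0})+C\,\frac{l+1}{n}\,\mathbb P(d\le l+1).
$$

Take $A_0=6$ and iterate $\lceil6/\eta\rceil$ times. This yields $\mathbb P(d\le nN^{-\eta})=O(N^{-6})$.

Outside that event, the gaps $y,y'$ of a fresh example have conditional standard deviation $\sigma\ge N^{-\eta/2}\sqrt{n/N}$. Put $\delta=f_t-f_0$. Expand the conditional Gaussian density about $0$ to order $K$. Lemma 2 cancels the Taylor polynomial, so

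$$
\big|\mathbb E[\delta(y')\mid y]\big|\le C\sigma^{-K-1}\int|y'|^K|\delta(y')|\,dy'\le C(t/\sigma)^{K+1}=O(N^{-6}).
$$

As $\delta$ is bounded, $\mathbb E\,\delta(y)\delta(y')=O(N^{-6})$. By Lemma 6(b), replacing one factor $f_0$ by $f_t$ costs $O(N^{-3})$. Replacing all $M$ factors in turn, as in Lindeberg's method, proves the proposition. ∎

## D Accuracy of the Level Distributions

We prove Proposition 4. If two unnormalized densities agree outside a set, their distance is at most the sum of the two probabilities of that set.

### D.1 Levels $k\ge1$

The event $|y-\bar y|>\frac12\tau_k\log N$ has Gaussian probability $N^{-\omega(1)}$. Outside it, either $t_k^\mu=t_k$ or $y\ge\bar y/2\ge2t_k^\mu\ge2t_k$. In both cases $f_{t_k^\mu}(y)=f_{t_k}(y)$. Lemma 6(a), applied to both distributions, gives $\mathbb E\,\mathrm{TV}(p_k,p^{t_k})=N^{-\omega(1)}$.

Outside the same event, either $y\le\frac32\tau_k\log N$ or $1/t_k^\mu\le\max(1,6/y)$. Since $m<b$ and $t_k=N^{-2\eta}\tau_k$, condition (3) gives

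$$
\|(t_k^\mu)^{-m}f_0\|_*\le C+Ct_k^{-m}(\tau_k\log N)^b\le C.
$$

Now Lemma 6(c), with $h_{\max}=N^{\gamma m}$ and $\gamma m<1$, proves (6).

Finally, $f_{t_J}$ and $f_0$ agree for $y\ge2t_J$. Under either distribution, Lemma 6(a) bounds the probability of a smaller gap by $O(Mt_J^b)=O(N^{1-\gamma b})$.

### D.2 Derivatives at level $0$

Write $\lambda=\lambda_{t_0}(z)$, and set

$$
Q=\nu(m-1)\lambda^{m-2}u_{t_0}''(z),\qquad D=\frac{u_{t_0}''(z)}{1+Q}.
$$

From $(1+Q)\,dz=dy+\lambda^{m-1}d\nu$ we obtain

$$
\partial_yu=-\lambda,\quad \partial_\nu u=-\frac{\lambda^m}m,\quad \partial_y^2u=D,\quad \partial_y\partial_\nu u=\lambda^{m-1}D,\quad \partial_\nu^2u=\lambda^{2m-2}D. \tag{9}
$$

Since $Q\ge0$, (4) shows that all derivatives of $u$ of orders $1$ to $6$ are $O(N^{C_1\eta_0})$, with $C_1$ absolute. Also $D\le C\lambda^2$. At $\nu=1$ we have in addition $D\le\lambda^{2-m}$, and hence $D\le C$.

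Differentiating (5) and using $\nu=\theta(I)$ gives $\partial V_0/\partial y^\mu=-\lambda(y^\mu,\nu(y))$. Put

$$
\omega_\mu=\lambda_\mu^{m-1}D_\mu,\qquad \chi=\frac{\theta'(I)}{M+\theta'(I)\sum_\mu\lambda_\mu^{2m-2}D_\mu}.
$$

Implicit differentiation and Cauchy–Schwarz give

$$
\nabla\nu=-\chi\omega,\qquad \nabla^2V_0=\mathrm{diag}(D)-\chi\omega\omega^\top,\qquad 0\preceq\nabla^2V_0\preceq\mathrm{diag}(D). \tag{10}
$$

### D.3 Accuracy at level $0$

The factors $e^{-u(y,\nu)}$ are admissible. Indeed, they lie between $f_{t_0}(y)$ and $f_{t_0}(z)$, and $z\le y+C$ whenever $z\ge2$.

Moreover, $\|\lambda^me^{-u}\|_*\le C$ uniformly in $\nu$. The region $z\ge2$ is immediate because $\lambda$ is bounded there. On $z\le2$, change variables from $y$ to $z$. The Jacobian $1+Q\le1+C\nu\lambda^m$ is absorbed by $e^{-\nu(1-1/m)\lambda^m}$. What remains is $C\int_{z\le2}(\lambda_{t_0}^mf_{t_0})^{q'}dz$, which is bounded because $m<b$.

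Let $U_\nu=\sum_\mu u(y^\mu,\nu)$, with partition function $\bar Z_\nu$ and distribution $\bar p_\nu$. Thus $\bar p_0=p^{t_0}$. For large $B$, Lemma 6(c), Fubini's theorem and Markov's inequality show that, with overwhelming probability,

$$
\bar p_0\big(I(\cdot,0)>B\big)+\int_0^1\bar p_\nu\big(I(\cdot,\nu)>B/2\big)\,d\nu\le N^{-10}. \tag{11}
$$

By (9), $\partial_\nu\log\bar Z_\nu=M\bar p_\nu(I)$. Since $I=O(t_0^{-m})$, (11) implies $\bar Z_\nu\le e^{1+MB\nu}\bar Z_0$.

If $I(y,0)\le B$, then $V_0=U_0$. Otherwise $I(y,\nu(y))>B$. Convexity of $\Theta$ gives $\nu I-\Theta(I)\ge\nu B$ at $\nu=\nu(y)$, so $V_0\ge U_\nu+MB\nu$ there. Moving $\nu$ by at most $N^{-2}$ changes $I$ and $U_\nu+MB\nu$ by $o(1)$. Consequently,

$$
e^{-V_0}\mathbf 1\{I(y,0)>B\}\le2N^2\int_0^1e^{-U_\nu-MB\nu}\,\mathbf 1\{I(y,\nu)>B/2\}\,d\nu .
$$

By (11), the sum of the right side over $w$ is $O(N^{-8})\bar Z_0$. Together with the first term of (11), this proves $\mathbb E\,\mathrm{TV}(p_0,p^{t_0})=O(N^{-8})$. ∎

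## E Verification of the Curvature Condition

We prove Proposition 5. Fix a level and put $n=n_k$. Let $X_S$ consist of the last $n$ columns of $X$, and let $A$ have columns $a_i$ from (8). Set

$$
\zeta=n^{1/40},\qquad \Lambda=\zeta\sqrt{N/n},\qquad \mathcal L=\Big\{\ell\in[0,\Lambda]^M:\ \sum_\mu\ell_\mu^m\le6BM\Big\}.
$$

At every configuration under consideration, the Hessian $H$ of $V_k$ in the gaps satisfies

$$
0\preceq H\preceq C\,\mathrm{diag}(\ell^2)\quad\text{for some }\ell\in\mathcal L. \tag{12}
$$

For $k\ge1$, take $\ell_\mu=1/t_k^\mu$ and use (3), (4) and (6). For $k=0$, use (10). If $\nu<1$, then $I<2B$ and we take $\ell_\mu=\lambda_\mu$. If $\nu=1$, take $\ell_\mu=1$.

### E.1 Random matrix bounds

The following hold with overwhelming probability. First, $\|X\|\le3\sqrt N$ and $|x_i^\mu|\le\log N$.

Second, let $\Xi$ be either $X_S$ or the matrix with entries $(x_i^\mu)^2-1$, $i\notin P_k$. Then

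$$
\|\mathrm{diag}(d)\,\Xi\|\le\log^3N\,\big(\|d\|_2+\sqrt n\|d\|_\infty\big)\qquad\text{for all }d\in\mathbb R^M. \tag{13}
$$

To see this, truncate the Gaussian entries at $\log N$, which changes the means by $N^{-\omega(1)}$. Hoeffding's inequality, a net argument and a union bound show that every set of at most $n$ rows has norm at most $\sqrt n\log^3N$. Sort $d$ by magnitude, split it into blocks of $n$ rows, and sum the squared block norms.

Third,

$$
\mathcal N:=\sup_{\ell\in\mathcal L}\|\mathrm{diag}(\ell)A\|_{3/2\to2}\le CB^{1/m}\sqrt\alpha+o(1). \tag{14}
$$

Here we use Chevet's inequality (Vershynin, 2018, §8.7). For bounded sets $\mathcal T,\mathcal S$ with Gaussian widths $\mathrm w$ and radii $\mathrm{rad}$, it states

$$
\mathbb E\sup_{z\in\mathcal T,\,v\in\mathcal S}z^\top X_Sv\le C\big[\mathrm w(\mathcal T)\mathrm{rad}(\mathcal S)+\mathrm w(\mathcal S)\mathrm{rad}(\mathcal T)\big].
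$$

Take $\mathcal S$ to be the unit $\ell_{3/2}$ ball, with radius $1$ and width $O(n^{1/3})$. Take $\mathcal T=\{\mathrm{diag}(\ell)z:\ell\in\mathcal L,\|z\|_2\le1\}$. Its radius is at most $\Lambda$. By Hölder's inequality and $m>2$, its width is at most $CB^{1/m}\sqrt M$. Gaussian concentration adds at most $\Lambda\log N$. Dividing by $\sqrt N$ proves (14), since $\zeta n^{-1/6}\to0$.

### E.2 Mixed differences of separable potentials

Call an array $E$ *negligible* if $\max|E_{ij}|=O(n^{-2/5})$ and, uniformly in $v$,

$$
\Big|\sum_{i\ne j}E_{ij}v_iv_j\Big|\le o(1)\Big[\|v\|_2^2+\Big(\sum_iv_i\Big)^2\Big].
$$

We will show, uniformly in the configuration, that

$$
\Delta_{ij}=a_i^\top Ha_j+E_{ij},\qquad E\text{ negligible}. \tag{15}
$$

First let $V=\sum_\mu u_\mu(y^\mu)$. Suppose $|u_\mu^{(d)}|\le C\bar\ell_\mu^{\,d}$ everywhere for $2\le d\le5$, where $\|\bar\ell\|_\infty\le\Lambda$ and $\|\bar\ell\|_2=O(\zeta\sqrt N)$. This covers $k\ge1$ with $\bar\ell=\ell$. For small $\eta_0$, it also covers $U_\nu$ at any fixed $\nu$, with $\bar\ell_\mu=\zeta$.

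In this subsection $\tilde O$ hides logarithms. Taylor's theorem gives

$$
\Delta_{ij}=\sum_{\substack{d,e\ge1\\ d+e\le4}}\frac1{d!\,e!}\sum_\mu u_\mu^{(d+e)}(a_i^\mu)^d(a_j^\mu)^e+\tilde O(\zeta^5n^{-3/2}).
$$

The remainder has operator norm $\tilde O(\zeta^5n^{-1/2})$. All terms other than $d=e=1$ have entries $\tilde O(\zeta^3n^{-1/2})$.

Let $G_d$ have entries $(\bar\ell_\mu a_i^\mu)^d$. The $(d,e)$ term is $G_d^\top WG_e$, with $W$ diagonal and bounded. Use (13) for $G_1$ and the Frobenius norm for $G_3$. For $G_2$, split $(x_i^\mu)^2=1+((x_i^\mu)^2-1)$ and use (13). We get

$$
\|G_1\|=\tilde O(\zeta),\qquad \|G_3\|=\tilde O(\zeta^3n^{-1/2}),\qquad \|G_2v\|_2=\tilde O(\zeta^2n^{-1/2})\Big(\|v\|_2+\Big|\sum_iv_i\Big|\Big).
$$

Every term except $d=e=1$ is therefore negligible. This proves (15) in the separable case.

### E.3 The adaptive potential

Now $n=N$, and $\tilde O$ also hides a factor $N^{C_2\eta_0}$ with $C_2$ absolute. We choose $\eta_0$ small enough that all such factors below are at most $N^{1/10}$.

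The mixed difference is the integral of $a_i^\top H(\tilde y)a_j$ over $\tilde y=y+\sigma a_i+\sigma'a_j$, $(\sigma,\sigma')\in[0,1]^2$. Tildes denote values at $(\tilde y,\nu(\tilde y))$.

By (10) and $\chi=\tilde O(1/N)$, both $\nu$ and every gap move by $\tilde O(N^{-1/2})$. Hence $\tilde\chi-\chi=\tilde O(N^{-3/2})$.

Put $h=A^\top\omega$ and $h'=A^\top\partial_\nu\omega$. Both have Euclidean norm $\tilde O(\sqrt N)$. Since $\tilde\omega^\top a_i=h_i+\tilde O(1)$, integrating $\nabla\nu$ gives the sharper bound

$$
|\tilde\nu-\nu|=\tilde O\big((|h_i|+|h_j|+1)/N\big). \tag{16}
$$

We also use that $A^\top WA$ has rows and columns of norm $\tilde O(1)$ whenever $W$ is diagonal with entries $\tilde O(1)$.

**Diagonal part of (10).** Replacing $\tilde\nu$ by $\nu$ changes the integrand by

$$
(\tilde\nu-\nu)\Big[\big(A^\top\mathrm{diag}(\partial_\nu D)A\big)_{ij}+\tilde O(N^{-1/2})\Big].
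$$

By (16), this array has Frobenius norm $\tilde O(N^{-1/2})$. After the replacement, the integral is the mixed difference of $U_\nu$, treated in E.2.

**Rank-one part of (10).** Expanding once more,

$$
\tilde\omega^\top a_i=h_i+\sigma\sum_\mu\partial_y\omega_\mu\,(a_i^\mu)^2+\sigma'\sum_\mu\partial_y\omega_\mu\,a_i^\mu a_j^\mu+(\tilde\nu-\nu)h_i'+\tilde O(N^{-1/2}).
$$

Let $c_0=\frac4N\sum_\mu\partial_y\omega_\mu=\tilde O(1)$. By (13), the first sum equals $c_0$ plus the $i$th entry of a vector of norm $\tilde O(1)$. Using (16) for the term in $h'$, we conclude that

$$
\tilde\omega^\top a_i=h_i+\sigma c_0+\epsilon_{ij},\qquad \max_j\sum_i\epsilon_{ij}^2=\tilde O(1).
$$

The same holds with $i,\sigma$ and $j,\sigma'$ exchanged. Thus $\tilde\chi(\tilde\omega^\top a_i)(\tilde\omega^\top a_j)$ equals $\chi(h_i+\sigma c_0)(h_j+\sigma'c_0)$ up to an array of Frobenius norm $\tilde O(N^{-1/2})$.

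The integral of the latter product is $\chi(h_i+c_0/2)(h_j+c_0/2)$. It differs from $\chi h_ih_j$ by an array with entries $\tilde O(N^{-1/2})$ and quadratic form

$$
\chi c_0\langle h,v\rangle\sum_iv_i+\tfrac14\chi c_0^2\Big(\sum_iv_i\Big)^2 .
$$

This array is negligible, so (15) holds at level $0$.

### E.4 Conclusion of the proof

The matrix $\Gamma=A^\top HA$ is positive semidefinite. By (12) and duality, $\|\Gamma\|_{3/2\to3}\le C\mathcal N^2$. In particular,

$$
\Gamma_{ii}\le C\mathcal N^2,\qquad \sum_j|\Gamma_{ij}|^3\le C\mathcal N^6 .
$$

Negligibility gives $\sum_j|E_{ij}|^3=o(1)$. Use $|\tanh z-z|\le|z|^3/3$, and bound the norm of the symmetric error matrix by its largest absolute row sum. The left side of (2) is then at least

$$
-\big(C\mathcal N^2+C\mathcal N^6+o(1)\big)\|v\|_2^2-o(1)\Big(\sum_iv_i\Big)^2 .
$$

By (14), condition (2) holds once $B^{2/m}\alpha$ is sufficiently small. ∎

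## F Symmetric Binary Perceptron

We prove Theorem 2. Now $C,c$ are independent of $\kappa$, except in probability tails. Asymptotic notation may depend on $\kappa$. The factor $F$ of an example is the product of its two wall factors.

### F.1 Replacement for Lemma 6

Every factor used above is even in $x$ and satisfies

$$
c\,\mathbf 1\{|s|\le\kappa/2\}\le F\le Ce^{-c|s|/\kappa}.
$$

For $f_t$, this follows from (4) and $f_t(y)\ge cy_+^\beta$. For $e^{-u(y,\nu)}$, use also $\lambda(y,\nu)\ge c$ when $y\le0$. By D.1, each factor is within $N^{-\omega(1)}$ in $L^2$ of an even function of $s$ alone.

Normalize $\hat F=F/\mathbb EF$, noting that $\mathbb EF\asymp\kappa$. If $w,w'$ have overlap $\rho$, the Hermite expansion gives

$$
\mathbb E\,\hat F(x,w)\hat F(x,w')\le1+C\rho^2/\kappa+N^{-\omega(1)}. \tag{17}
$$

Define $Z_\mu,\pi_\mu$ using these normalized factors. We control them sequentially, as in Perkins and Xu (2021). For $\alpha\le c\kappa$, (17) and the subgaussian law of the uniform overlap give

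$$
\mathbb E\big[Z_\mu^2\,\pi_\mu^{\otimes2}(|\rho|>N^{-1/4})\big]\le4e^{-\sqrt N/4}.
$$

With probability $1-e^{-N^c}$, the bracket is thus at most $e^{-3\sqrt N/16}$ for all $\mu$.

Condition on the first $\mu$ rows, assuming this bound at $\mu$ and $Z_\mu\ge e^{-\sqrt N/16}$. Two replicas then have $|\rho|>N^{-1/4}$ with probability at most $e^{-\sqrt N/16}$. By (17), $Y=Z_{\mu+1}/Z_\mu$ has mean $1$ and variance at most $CN^{-1/2}/\kappa$.

Draw $L=\lfloor N^{1/10}\rfloor$ replicas. Except with probability $e^{-N^c}$, their overlap matrix $\Sigma$ satisfies $\|\Sigma-I_L\|_F=o(1)$. The density of their next stabilities relative to independent normals has squared $L^2$ norm $\det(I_L-(\Sigma-I_L)^2)^{-1/2}=1+o(1)$.

Put $p_*=\mathbb P(|\xi|\le\kappa/2)$ for a standard normal $\xi$. By Cauchy–Schwarz and Chernoff's bound, fewer than $Lp_*/2$ replicas have $|s|\le\kappa/2$ with probability at most $e^{-N^c}$. If $\pi_\mu(|s|\le\kappa/2)\le p_*/4$, the same event has conditional probability at least $1/2$. Hence $Y\ge c_2$ except with probability $e^{-N^c}$, where $c_2\in(0,1)$ is independent of $\kappa$.

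The identity $1/Y=2-Y+(Y-1)^2/Y$ now gives

$$
\mathbb E[Y^{-1};Y\ge c_2]\le1+CN^{-1/2}/\kappa .
$$

Iterating up to the first failure bounds the stopped expectation of $Z_\mu^{-1}$ by $e^{C\alpha\sqrt N/\kappa}\le e^{\sqrt N/32}$. By Markov's inequality, with probability $1-e^{-N^c}$ all $Z_\mu$ exceed $e^{-\sqrt N/16}$ and all successive ratios exceed $c_2$.

The final three paragraphs of Appendix B therefore apply with the norm $\|h\|_*=\kappa^{-|\mathcal I|}\sup_w\mathbb E h$, where $\mathcal I$ is the set of examples involved. Parts (a) and (c) hold with constants independent of $\kappa$. Part (b) holds with $C/\kappa$.

### F.2 The remaining steps

**Accuracy.** A gap $y$ has Gaussian density at most $\kappa$. The opposite wall contributes at most $C(1+y_-)^\beta e^{-cy_+}$. The integrals in Appendices C.2 and D are thus bounded as before, now with $q'=1$ and uniformly in $\kappa$. In D.3, the extra power of $y_-\le z_-+1+\nu\lambda^m$ is absorbed by the exponential factors. In particular, $B$ can be chosen independently of $\kappa$.

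**Flips and marginals.** The two gaps of an example sum to $2$, so tight gaps belong to distinct examples. Appendix C.2 applies with a union bound that also chooses their signs. In C.3, the change of factor is

$$
\delta=f_t(y)f_t(2-y)-f_0(y)f_0(2-y).
$$

On $|y|\le1$ this equals $(f_t-f_0)(y)(2-y)^\beta$, and symmetrically on $|y-2|\le1$. Its remaining integral is $O(e^{-c/t})$. On each interval, expand the product of the Gaussian density and the smooth opposite-wall factor. The moments cancel up to $O(e^{-c/t})$, and the bound $O((t/\sigma)^{K+1})$ follows again. This proves Propositions 3 and 4 for $p^{\rm sym}$.

**Curvature.** The increment matrix is now the vertical stack of $A/\kappa$ and $-A/\kappa$. Apply the estimates of E.1 to each half. Negligible terms acquire only fixed powers of $1/\kappa$, while (14) becomes

$$
\mathcal N\le CB^{1/m}\sqrt\alpha/\kappa+o(1).
$$

Proposition 5 therefore holds for $\alpha\le c_T\kappa^2$, which also ensures $\alpha\le c\kappa$. The argument of Section 4.3 completes the proof. ∎
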